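\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}

\title{A short proof for matchings in multipartite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a $k$-partite $k$-uniform hypergraph with $n$ vertices in each class, whose minimum codegree into the $i$th class is at least $a_i$. Bowtell and Mycroft, completing work of Han, Zang and Zhao, proved that $H$ has a matching of size $\min\{n-1, a_1+\dots+a_k\}$ provided that $n$ is sufficiently large in terms of $k$. We give a short, self-contained proof which is valid for all $n$ and $k$. It combines an average over all maximum matchings with one eigenvalue calculation, and uses neither absorption nor stability.
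\end{abstract}

\maketitle

\section{Introduction}

In a bipartite graph, the minimum degrees of the two sides add up to give a lower bound on the size of a largest matching.

\begin{fact}[Folklore] \label{fact_graphs}
A bipartite graph with $n$ vertices on each side, in which all degrees are at least $a$ on one side and at least $b$ on the other, has a matching of size $\min\{n,a+b\}$.
\end{fact}

Our purpose is to give a simple proof of the hypergraph version of this fact, for which we need some terminology. A \emph{$k$-partite $k$-graph} $H$ has disjoint \emph{vertex classes} $V_1,\dots,V_k$ and a set $E(H)$ of \emph{edges}, each consisting of one vertex from every class. A \emph{matching} is a collection of disjoint edges; it is \emph{perfect} if no vertex is left uncovered, and $\nu(H)$ denotes the maximum size of a matching. A set of vertices is \emph{crossing} if no two of its members lie in the same class. If $S$ is a crossing $(k-1)$-tuple, then a \emph{neighbour} of $S$ is a vertex $v$ with $S\cup\{v\}\in E(H)$, and $\deg(S)$ is the number of neighbours of $S$. The \emph{minimum codegree into $V_i$}, written $\delta_{[k]\sm\{i\}}(H)$, is the least value of $\deg(S)$ among the crossing $(k-1)$-tuples $S$ disjoint from $V_i$.

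The following theorem is due to Bowtell and Mycroft~\cite[Theorem~1.2]{BM} when $k\geq 3$ and $n$ is sufficiently large in terms of $k$. We prove it with no restriction on $n$.

\begin{theorem} \label{thm_main}
Let $k\geq 2$ and $n\geq 1$. If $H$ is a $k$-partite $k$-graph with $n$ vertices in each class, and $\delta_{[k]\sm\{i\}}(H)\geq a_i$ for all $i\in[k]$, then
$$\nu(H)\geq \min\Big\{n-1,\sum_{i=1}^k a_i\Big\}.$$
\end{theorem}

Each term of the minimum is explained by a construction from~\cite{HZZ}.

\begin{example}[Divisibility barrier] \label{ex_divis}
Let $A$ be a set of odd size with between $n/2-1$ and $n/2+1$ vertices in each class, and take as edges the crossing $k$-tuples whose intersection with $A$ has even size. All codegrees are at least $n/2-1$, yet no matching covers $A$.
\end{example}

\begin{example}[Space barrier] \label{ex_space}
Let $A$ be a set with $a_i$ vertices in $V_i$ for each $i$, and take as edges the crossing $k$-tuples which meet $A$. The codegree conditions hold, and no matching has more than $|A|=\sum_i a_i$ edges.
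\end{example}

To our knowledge, the only previous proof of Theorem~\ref{thm_main} for large $n$ is the one divided between~\cite{HZZ} and~\cite{BM}, which has three parts. An exchange argument of K\"uhn and Osthus~\cite{KO}, as adapted in~\cite{HZZ}, gives $\nu(H)\geq\min\{n-k+2,\sum_i a_i\}$. Han, Zang and Zhao~\cite{HZZ} treated the case in which two of the $a_i$ exceed $\eps n$, using two absorbing lemmas and separate analyses of hypergraphs close to each of the two barriers. Bowtell and Mycroft~\cite{BM} treated the remaining case through a stability argument for rainbow matchings.

Our proof relies on none of these results, and makes no distinction according to the sizes of the $a_i$. It gives the following statement, in which the classes may have different sizes.

\begin{theorem} \label{thm_general}
Let $k\geq 2$, and let $H$ be a $k$-partite $k$-graph on $V_1,\dots,V_k$ with $\delta_{[k]\sm\{i\}}(H)\geq a_i$ for all $i\in[k]$. Let $s\leq\sum_{i=1}^k a_i$ be a positive integer, and suppose that either
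\begin{enumerate}[(i)]
\item $|V_i|\geq s+1$ for all $i\in[k]$, or
\item $|V_1|\geq s$, and $|V_i|\geq s+2$ for all $i\geq 2$.
\end{enumerate}
Then $\nu(H)\geq s$.
\end{theorem}

Theorem~\ref{thm_main} is part~(i) with $s=\min\{n-1,\sum_i a_i\}$ (if this minimum is zero there is nothing to prove). Part~(ii) is not needed for Theorem~\ref{thm_main}. We include it because it costs one extra line of arithmetic, and in Section~\ref{sec:further} it yields stronger forms of the other two principal results of~\cite{BM}.

\subsection{Wider context}

Much larger codegrees are needed to force a perfect matching than to force a matching with one edge fewer. In the multipartite setting the threshold for a perfect matching is about $n/2$, by work of K\"uhn and Osthus~\cite{KO} which was sharpened by Aharoni, Georgakopoulos and Spr\"ussel~\cite{AGS}. For a matching of size $n-1$, codegree $n/k$ is enough. This symmetric case of Theorem~\ref{thm_main} was proved for large $n$ by Lu, Wang and Yu~\cite{LWY}, independently of~\cite{HZZ}. The same contrast occurs for hypergraphs which are not partite, as shown by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} and Han~\cite{Han}. The proofs in~\cite{Han, HZZ, LWY, RRS} all use the absorbing method. We refer to~\cite{BM} for a fuller account of the area.

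\subsection{Main ideas} \label{sec:ideas}

Our starting point is the argument of K\"uhn and Osthus~\cite{KO}. Given a maximum matching $M$, take disjoint uncovered crossing $(k-1)$-tuples $S_1,\dots,S_k$, where $S_i$ misses $V_i$. All their neighbours are covered by $M$. No edge of $M$ contains two of these neighbours, since it could then be exchanged for two edges, and so $|M|\geq\sum_i a_i$. The drawback is that the tuples $S_i$ require $k-1$ uncovered vertices in each class, whereas for Theorem~\ref{thm_main} we have only two.

We instead take $S_1,\dots,S_k$ to be the $(k-1)$-subsets of a single uncovered crossing $k$-tuple. An edge $e\in M$ may now contain several of their neighbours. However, if all choices are made at random, \emph{including the choice of $M$}, then on average it contains at most one. To see this, consider the set $W$ formed by $e$ and two uncovered vertices of each class. Any two edges inside $W$ meet, and once we know $W$ and $M\sm\{e\}$, each of these edges is equally likely to be $e$. This leaves a question about intersecting hypergraphs with three vertices in each class, which we answer by diagonalising a matrix.

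Both techniques have well-known precedents. Choosing an independent set uniformly at random and conditioning on it outside a small region is the method of Shearer~\cite{Shearer} and Alon~\cite{Alon} for bounding independence numbers. The eigenvalue approach to intersecting families goes back to Hoffman, Delsarte~\cite{Delsarte} and Lov\'asz~\cite{Lovasz}, and the eigenvectors we use are the standard ones for products of complete graphs, as in the work of Alon, Dinur, Friedgut and Sudakov~\cite{ADFS}.

\subsection{Notation}

As usual $[k]=\{1,\dots,k\}$, and the $a_i$ are always non-negative integers. We write $V(M)$ for the set of vertices covered by a matching $M$, and $H[W]$ for the subhypergraph of $H$ induced by $W$. A hypergraph is \emph{intersecting} if it has no two disjoint edges. If $x$ is a crossing $k$-tuple, then $x_i$ is its vertex in the $i$th class. For disjoint crossing $k$-tuples $e$ and $x$ we set
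$$c_H(e,x):=\big|\{i\in[k] : (x\sm\{x_i\})\cup\{e_i\}\in E(H)\}\big|.$$
Thus $c_H(e,x)$ counts the vertices of $e$ which are neighbours of a $(k-1)$-subset of $x$. It depends only on $H[e\cup x]$.

\section{An inequality for intersecting hypergraphs} \label{sec:int}

This section contains the one lemma that we need. A reader interested only in Theorem~\ref{thm_main} may take every $r_i$ to be $3$, both here and in Section~\ref{sec:proof}.

\begin{lemma} \label{lem_int}
Let $(r_1,\dots,r_k)$ be either $(3,\dots,3)$ or $(2,4,\dots,4)$. Let $F$ be an intersecting $k$-partite $k$-graph with at least one edge, whose classes $W_1,\dots,W_k$ have sizes $r_1,\dots,r_k$. Choose $e$ uniformly from $E(F)$, and then $x$ uniformly from the crossing $k$-tuples disjoint from $e$. Then
$$\Ex\, c_F(e,x)\leq 1.$$
\end{lemma}

\begin{proof}
Identify the crossing $k$-tuples with the points of $\Omega:=W_1\times\dots\times W_k$, and equip $\mathbb{R}^\Omega$ with the standard inner product. For $g\in\mathbb{R}^\Omega$ and $y\in\Omega$, let $(Pg)(y)$ be the average of $g$ over the points which differ from $y$ in every coordinate. Likewise, let $(Q_ig)(y)$ be the average of $g$ over the points which agree with $y$ in coordinate $i$ and differ from it in all others. Define
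$$T:=Q_1+\dots+Q_k-(k-1)P.$$
Let $f$ be the indicator function of $E(F)$. For a given edge $e$, the value $(Q_if)(e)$ is the probability that $(x\sm\{x_i\})\cup\{e_i\}$ is an edge, whilst $(Pf)(e)=0$ because $F$ is intersecting. Hence
$$\Ex\, c_F(e,x)=\frac{1}{|E(F)|}\sum_{e\in E(F)}(Tf)(e)=\frac{\langle f,Tf\rangle}{\langle f,f\rangle}.$$
It therefore suffices to find an orthonormal basis of eigenvectors of $T$ whose eigenvalues are all at most $1$.

For each $i$, take an orthonormal basis of $\mathbb{R}^{W_i}$ which includes a constant function, so that each of its other members has sum zero. The products $g(y)=g_1(y_1)\cdots g_k(y_k)$, with $g_i$ taken from the $i$th basis, form an orthonormal basis of $\mathbb{R}^\Omega$. Fix such a product, and let $S$ be the set of $i$ for which $g_i$ is not constant. The average of $g_i$ over $W_i\sm\{y_i\}$ equals $g_i(y_i)$ if $i\notin S$, and equals $g_i(y_i)/(1-r_i)$ if $i\in S$. Writing $\mu:=\prod_{i\in S}(1-r_i)^{-1}$, we obtain
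$$Pg=\mu g, \qquad Q_ig=\mu g \ \text{ for } i\notin S, \qquad Q_ig=(1-r_i)\mu g \ \text{ for } i\in S.$$
So, with $\ell:=|S|$, we have $Tg=\lambda g$ for
$$\lambda=\Big(1-\sum_{i\in S}r_i\Big)\mu=(-1)^{\ell+1}\,\frac{\big(\sum_{i\in S}r_i\big)-1}{\prod_{i\in S}(r_i-1)}.$$
If $\ell\leq 1$ then $\lambda=1$, and if $\ell=2$ then $\lambda<0$. If $\ell\geq 3$, then for the sizes $(3,\dots,3)$ we have $|\lambda|=(3\ell-1)/2^\ell\leq 1$. For the sizes $(2,4,\dots,4)$, the value $|\lambda|$ is $(4\ell-3)/3^{\ell-1}$ or $(4\ell-1)/3^{\ell}$, and both are again at most $1$ when $\ell\geq3$.
\end{proof}

\section{Proof of Theorem~\ref{thm_general}} \label{sec:proof}

We now apply Lemma~\ref{lem_int} to a random maximum matching, estimating one expectation in two ways.

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Suppose that $\nu:=\nu(H)<s$. Some $a_i$ is positive, so $\nu\geq 1$. Let $(r_1,\dots,r_k)$ be $(3,\dots,3)$ under hypothesis~(i), and $(2,4,\dots,4)$ under hypothesis~(ii). Either way $|V_i|-\nu\geq r_i-1$ for each $i$, so we may choose the following in turn, each uniformly at random:
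\begin{enumerate}[(a)]
\item a matching $M$ of size $\nu$ in $H$;
\item a set $U$, disjoint from $V(M)$, with $r_i-1$ vertices in each class $V_i$;
\item a crossing $k$-tuple $x\subseteq U$;
\item an edge $e\in M$.
\end{enumerate}
The number of options at each step does not depend on the earlier choices, so all outcomes $(M,U,x,e)$ are equally likely.

First condition on $M$, $U$ and $x$. For each $i$, every neighbour of $x\sm\{x_i\}$ lies in an edge of $M$, since otherwise $M$ could be extended. The conditional expectation of $c_H(e,x)$ is therefore
$$\frac{1}{\nu}\sum_{e\in M}c_H(e,x)=\frac{1}{\nu}\sum_{i=1}^k\deg(x\sm\{x_i\})\geq\frac{1}{\nu}\sum_{i=1}^k a_i\geq\frac{s}{\nu}.$$
Hence $\Ex\, c_H(e,x)>1$.

Now condition instead on $M':=M\sm\{e\}$ and $W:=U\cup e$. The $k$-graph $F:=H[W]$ has classes of sizes $r_1,\dots,r_k$ and has at least one edge. It is intersecting, as two disjoint edges of $F$ would extend $M'$ to a matching of size $\nu+1$. Moreover, the outcomes which give rise to $M'$ and $W$ are exactly the quadruples
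$$(M'\cup\{e\},\ W\sm e,\ x,\ e),$$
where $e$ is any edge of $F$ and $x$ is any crossing $k$-tuple in $W\sm e$. These are equally likely, and every $e$ allows the same number of choices of $x$, so the conditional distribution of $(e,x)$ is the one in Lemma~\ref{lem_int}. Since $c_H(e,x)=c_F(e,x)$, the lemma bounds the conditional expectation by $1$. Hence $\Ex\, c_H(e,x)\leq 1$, a contradiction.
\end{proof}

This also completes the proof of Theorem~\ref{thm_main}.

\section{Rainbow matchings and perfect matchings} \label{sec:further}

Here we give two consequences of Theorem~\ref{thm_general}(ii). A \emph{rainbow matching} for $k$-graphs $H_1,\dots,H_t$ consists of disjoint edges taken from $k$-graphs $H_j$ with distinct indices $j$. Bowtell and Mycroft~\cite[Lemma~2.5]{BM} proved the next statement under the assumptions $t\leq(1+\frac{1}{200k})q$ and $n\geq\max\{1600k^4q,100k^6\}$. They predicted that the conclusion holds far more generally, and the corollary confirms this.

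\begin{corollary} \label{cor_rainbow}
Let $H_1,\dots,H_t$ be $k$-partite $k$-graphs on the same classes $V_1,\dots,V_k$, each of size $n$. Suppose that $\delta_{[k]\sm\{i\}}(H_j)\geq a_i$ for all $i$ and $j$, and that every crossing $k$-tuple belongs to $H_j$ for at least $m$ values of $j$. Put $q:=\sum_{i=1}^k a_i$. If $t\geq m+q$ and $n\geq m+q+2$, then there is a rainbow matching of size $m+q$.
\end{corollary}

\begin{proof}
We may assume that $m+q\geq1$. Form the $(k+1)$-partite $(k+1)$-graph with classes $[t],V_1,\dots,V_k$ whose edges are the sets $\{j\}\cup e$ with $e\in E(H_j)$. Its minimum codegrees into these classes are at least $m,a_1,\dots,a_k$ respectively. By Theorem~\ref{thm_general}(ii) it has a matching of size $m+q$, which gives the required rainbow matching.
\end{proof}

Bowtell and Mycroft~\cite[Theorem~1.7]{BM} also showed that $n-1$ may be replaced by $n$ in Theorem~\ref{thm_main} when $n$ is large and $a_2+\dots+a_k\leq n/(1600k^4)$. We recover this with a better constant and for all $n$. The deduction follows theirs: we first cover the atypical vertices of $V_1$, and then apply Hall's theorem.

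\begin{corollary} \label{cor_perfect}
In the setting of Theorem~\ref{thm_main}, if $a_2+\dots+a_k\leq n/(4k)$, then $\nu(H)\geq\min\{n,\sum_{i=1}^k a_i\}$.
\end{corollary}

\begin{proof}
Put $q:=a_2+\dots+a_k$. By Theorem~\ref{thm_main} we may assume that $a_1+q\geq n$, so each crossing $(k-1)$-tuple disjoint from $V_1$ has at most $q$ non-neighbours in $V_1$. If $q=0$ then $H$ is complete, so assume that $q\geq 1$. Then $n\geq 4kq\geq 2q+2$.

Let $R$ be a partition of $V_2\cup\dots\cup V_k$ into $n$ crossing $(k-1)$-tuples. At most $qn$ pairs in $V_1\times R$ fail to form an edge, so at most $2q$ vertices of $V_1$ are neighbours of fewer than $n/2$ members of $R$. Let $Z\subseteq V_1$ be a set of size $2q$ containing all such vertices. The minimum codegrees of $H[Z\cup V_2\cup\dots\cup V_k]$ are at least $q,a_2,\dots,a_k$, which sum to $2q$. Theorem~\ref{thm_general}(ii) therefore gives a matching $M$ of size $2q$ covering $Z$. The tuples $e\sm V_1$ with $e\in M$ meet at most $2(k-1)q$ members of $R$. So we may extend them to a partition $R'$ of $V_2\cup\dots\cup V_k$ into crossing $(k-1)$-tuples which retains all but at most $2(k-1)q$ members of $R$.

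Let $B$ be the bipartite graph joining each member of $R'$ to its neighbours in $V_1$. We check Hall's condition for a set $X\subseteq V_1$. If $|X|>q$, then every member of $R'$ has a neighbour in $X$. If $X\subseteq Z$, then $M$ matches $X$ into $R'$. Otherwise $|X|\leq q$ and $X$ contains a vertex outside $Z$, whose degree in $B$ is at least $n/2-2(k-1)q\geq q$. So $B$ has a perfect matching, and hence so does $H$.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{thm_general} never uses the individual bounds $a_i$. The codegree hypothesis there may be replaced by the weaker Ore-type condition that $\sum_{i=1}^k\deg(x\sm\{x_i\})\geq s$ for every crossing $k$-tuple $x$ which is not an edge.

Corollary~\ref{cor_rainbow} can fail when $n=m+q$, as one sees by taking $m=0$, $k\geq3$ and every $H_j$ equal to the same large divisibility barrier. On the other hand, Theorem~\ref{thm_general}(i) shows that $n=m+q+1$ is enough whenever $t>m+q$. We do not know whether it is also enough when $t=m+q$.

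\end{document}
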